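\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\univ}{univ}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathcal X}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title[Small universal families for all theories]{Small universal families for all first-order theories at successors of singular cardinals}
\author{Claude}
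\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a supercompact cardinal, we build a model with a singular strong limit cardinal $\kappa$, of any prescribed cofinality, such that $2^\kappa$ is as large as desired and every complete theory of size less than $\kappa$ has a universal family of at most $\kappa^{++}$ models of size $\kappa^+$. The bound is attained by every unstable theory and by the class of graphs. The same holds with $\kappa^{++}$ replaced by any cardinal $\mu\le 2^\kappa$ of cofinality at least $\kappa^{++}$. For finite gaps we can have $\kappa=\aleph_\omega$.
\end{abstract}

\maketitle

\section*{Introduction}

If $2^\kappa=\kappa^+$, then saturation provides every complete theory of size at most $\kappa$ with a universal model of size $\kappa^+$. When $2^\kappa$ is larger one asks how many models are needed to do the same work. For a complete theory $T$ with infinite models, let $\univ(T,\kappa^+)$ be the least size of a family of models of $T$ of size $\kappa^+$ such that every model of $T$ of size $\kappa^+$ embeds elementarily into one of them. We study this number when $\kappa$ is a singular strong limit cardinal and $2^\kappa>\kappa^+$. This situation requires large cardinals \cite{Gi91}.

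The positive results in the literature concern graphs. D\v zamonja and Shelah \cite{DS03} obtained a universal family of $\kappa^{++}<2^\kappa$ graphs on $\kappa^+$ with $\cf(\kappa)=\omega$. Cummings, D\v zamonja, Magidor, Morgan and Shelah \cite{CDMMS} did so for arbitrary cofinality, with $2^\kappa=2^{\kappa^+}$ any cardinal $\Theta\ge\kappa^{+3}$ of cofinality at least $\kappa^{++}$. Versions for $\aleph_\omega$ and $\aleph_{\omega_1}$ are in \cite{CDM} and \cite{Da}. These papers give upper bounds only, and \cite{CDM} asks for the exact value in its model. The two extreme values are known to be consistent: Po\'or and Shelah \cite{PS} obtained a single universal graph, and Friedman and Thompson \cite{FT} the largest possible value. Po\'or and Shelah also ask what happens for other classes, such as triangle-free graphs and models of simple theories.

We extend the main theorem of \cite{CDMMS} from graphs to all theories of size less than $\kappa$, and compute the universality numbers exactly.

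\begin{mainthm}\label{A}
Assume GCH. Let $\kappa$ be supercompact, let $\lambda<\kappa$ be regular, and let $\mu\le\Theta$ be cardinals of cofinality at least $\kappa^{++}$. There is a forcing extension, preserving all cardinals from $\kappa$ upwards, in which $\cf(\kappa)=\lambda$ and the following hold.
\begin{enumerate}
\item $\kappa$ is a strong limit cardinal and $2^\kappa=2^{\kappa^+}=\Theta$.
\item $\univ(T,\kappa^+)\le\mu$ for every complete theory $T$ of size less than $\kappa$.
\item Equality holds in (2) if $T$ is unstable. The least size of a universal family of graphs on $\kappa^+$, or of linear orders on $\kappa^+$, is also exactly $\mu$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Assume GCH, let $\kappa$ be supercompact and let $2\le k\le m<\omega$. There is a forcing extension in which $\kappa=\aleph_\omega$ and (1)--(3) hold with $\mu=\aleph_{\omega+k}$ and $\Theta=\aleph_{\omega+m}$.
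\end{mainthm}

The theorem of \cite{CDMMS}, whose proof also starts from GCH, is the upper bound for graphs in the case $\mu=\kappa^{++}$. A theory of size less than $\kappa$ has fewer than $\kappa$ completions, so (2) applies equally to triangle-free graphs, linear orders, Boolean algebras, groups and models of arithmetic.

Theorem~\ref{A} is sharp in three respects. First, (2) fails for theories of size $\kappa$ when $\mu<\Theta$, since $\kappa$ independent unary predicates give $2^\kappa$ types. Second, $\cf(2^{\kappa^+})\ge\kappa^{++}$ always holds. Third, if the least size of a universal family of graphs on $\kappa^+$ is not $1$, then its cofinality is at least $\kappa^{++}$. Otherwise we could split such a family into at most $\kappa^+$ smaller ones, choose a graph omitted by each, and form the disjoint union. So Theorem~\ref{A} realises every possible value for graphs except $1$. It does not give a single universal model, and it complements the theorem of \cite{PS} without containing it. We also recall that there is no universal linear order in any regular cardinal strictly between $\kappa^+$ and $2^\kappa$, by Kojman and Shelah \cite[Theorem 3.10]{KS}.

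From \cite{DS03} and \cite{CDMMS} we take the plan of forcing while $\kappa$ is supercompact, choosing measures by a sequence of master conditions, and singularising $\kappa$ last. Amalgamating many structures along a tree goes back to \cite{Sh457} and \cite{DS04}. The main differences are these.
\begin{itemize}
\item The non-existence proofs of \cite{KS} rest on club guessing, which $\kappa^+$-cc forcing preserves. We give up that chain condition and let each embedding respect its own generic set of ordinals. The method descends from Baumgartner's forcing for adding a club \cite{Ba} and from the side conditions of Todor\v cevi\'c \cite{To} and Asper\'o and Mota \cite{AM}.
\item Conditions map \emph{from} the universal structure \emph{into} saturated extensions of the given ones. As a result Robinson's joint consistency theorem is the only amalgamation we need.
\item The iteration does not guess the final measures. It treats all structures, and we afterwards pick out those which happen to contain a correct description of the measures.
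\item Each stage remembers only $\kappa^+$ earlier stages, in the manner of \cite{Sh592}. This yields the exact value $\mu$, even when $\mu$ is singular.
\end{itemize}

Sections \ref{models}--\ref{sing} contain preliminaries. The main forcing is defined in \S\ref{defn} and shown to preserve cardinals in \S\ref{pres}. The measures are built in \S\ref{meas}. The upper and lower bounds are proved in \S\ref{upper} and \S\ref{lower}.

\subsection*{Notation}
A set is \emph{small} if its size is less than $\kappa$. In forcing, $p\le q$ means that $p$ is stronger. Embeddings of graphs are onto induced subgraphs. Using ordinal multiplication, we put
\[
S=\{\kappa\cdot\beta:\beta<\kappa^+,\ \cf(\beta)=\kappa\},\qquad \iota(\alpha)=2\cdot\alpha .
\]
Thus $\iota$ enumerates the even ordinals and fixes the limit ordinals, and $\delta+\kappa<\delta'$ whenever $\delta<\delta'$ are in $S$. We prove the two theorems together. For Theorem~\ref{B} we set $\lambda=\omega$, $\mu=\kappa^{+k}$ and $\Theta=\kappa^{+m}$.

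\section{Some model theory}\label{models}

For $y,y'<\kappa^+$ write $y\preceq y'$ if $y\le y'$ or $y<\kappa$. This is a total preorder. An \emph{initial part} of $D\subseteq\kappa^+$ is a subset of $D$ which is $\preceq$-downward closed in $D$.

\begin{definition}
A \emph{diagram} consists of a set $D\subseteq\kappa^+$ meeting $\kappa$, its \emph{domain}, and a complete type in the variables $x_y$, $y\in D$. Two diagrams \emph{cohere} if their domains are disjoint, or if the intersection of the domains is an initial part of each and the two types have the same restriction to it. In the second case the types have the same language and contain the same sentences.
\end{definition}

The domains of two coherent diagrams meet if and only if they have the same least element.

\begin{lemma}\label{tree}
If a family of diagrams is pairwise coherent and their domains have a common element, then the union of the types is consistent.
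\end{lemma}

\begin{proof}
By compactness we may assume the domains are $D_0,\dots,D_n$, and we use induction on $n$. The sets $D_l\cap D_n$, $l<n$, are initial parts of $D_n$, so one of them contains the others. Hence any completion of the union of the first $n$ types agrees with the last type on their common variables. Now apply Robinson's joint consistency theorem \cite{CK}.
\end{proof}

\begin{lemma}\label{sat}
Suppose $\kappa^{<\kappa}=\kappa>\omega$. Let $A$ be a structure on $\kappa^+$ in a small language, in which the symbol $\lhd$ denotes the usual order. There is a structure $N$ on $\kappa^+$ such that:
\begin{enumerate}
\item $N$ is $\kappa$-saturated and $\iota:A\to N$ is elementary;
\item for $\delta\in S$ and $x<\kappa^+$, $N\models x\lhd\delta$ if and only if $x<\delta$;
\item for each finite tuple $\bar b$ there is a small $W\subseteq\kappa^+$ such that every formula with parameters from $\iota[\kappa^+]$ which is satisfied by $\bar b$ is satisfied by a tuple from $\iota[W]$.
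\end{enumerate}
\end{lemma}

\begin{proof}
Form a continuous elementary chain $\langle A_\nu:\omega\le\nu\le\kappa\rangle$, where $A_\omega=A$ and $A_{\nu+1}$ is the ultrapower of $A_\nu$ by a regular ultrafilter on $|\nu|$. Every type over $A_\nu$ with at most $|\nu|$ formulas is realised in $A_{\nu+1}$, so $A_\kappa$ is $\kappa$-saturated.

Property (3), with the inclusion in place of $\iota$, holds in each $A_\nu$ by induction. Indeed a tuple of $A_{\nu+1}$ is represented by $|\nu|$ tuples of $A_\nu$, and the union of their sets $W$ works by \L o\'s's theorem. By induction and $\kappa^{<\kappa}=\kappa$, each ordinal has at most $\kappa$ predecessors in $A_\nu$.

By (3), for every $x\in A_\kappa$ there is a least ordinal $\alpha(x)$ with $x\unlhd\alpha(x)$. If $x\lhd\delta\in S$ then (3) gives $\alpha(x)\le\sup(W\cap\delta)<\delta$. The block $\{x:\kappa\cdot\beta\le\alpha(x)<\kappa\cdot\beta+\kappa\}$ has size at most $\kappa$. By saturation it has $\kappa$ elements which are not ordinals, already between $\kappa\cdot\beta$ and $\kappa\cdot\beta+\omega$. So $\iota$ extends to a bijection from $A_\kappa$ to $\kappa^+$ which takes each block onto the corresponding interval $[\kappa\cdot\beta,\kappa\cdot\beta+\kappa)$. Let $N$ be the image of $A_\kappa$.
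\end{proof}

For each cardinal $\vartheta\in[\lambda,\kappa)$ we fix a relational language $L_\vartheta\in V_\kappa$ of size $\vartheta$. It contains $\lhd$ and $\vartheta$ many \emph{spare} symbols of each positive arity. For each $\tau<\lambda$ and each of its own formulas $\varphi(x_0,\dots,x_n)$, $n\ge1$, it contains a further $n$-ary symbol $Q^\tau_\varphi$. We build $L_\vartheta$ in $\omega$ steps, so that the symbols of $\varphi$ appear before $Q^\tau_\varphi$ does. Interpretations of the $Q^\tau_\varphi$ can then be defined by recursion. For a formula $\varphi(x_1,\dots,x_n)$ we write $Q_\varphi$ for $Q^0_\varphi$, treating $x_0$ as a dummy variable.

Suppose a symbol $F_\varphi(\bar v,\bar x)$ is attached to each formula $\varphi(\bar x)$ of some language, where $\bar v$ may be empty. The \emph{soundness axioms} for these symbols are the universal closures of the formulas $\neg\bigwedge_l F_{\varphi_l}(\bar v,\bar x_l)$, one for each unsatisfiable finite conjunction $\bigwedge_l\varphi_l(\bar x_l)$.

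\section{Preparing the ground model}\label{prep}

Let $I=\mu\times\Theta$. The forcing in the next proof is a simple relative of the forcing which adds a semimorass \cite{Ko}.

\begin{proposition}\label{ground}
There is a forcing extension $V$, preserving the regularity of $\lambda$ and all cardinals from $\kappa$ upwards, with the following properties.
\begin{enumerate}
\item $\kappa$ is supercompact in every ${<}\kappa$-directed closed extension, $2^\kappa=\kappa^+$ and $\Theta^{\kappa^+}=\Theta$.
\item There are sets $a_i\subseteq i$ of size at most $\kappa^+$, for $i<\mu$, such that $i'\in a_i$ implies $a_{i'}\subseteq a_i$, and every subset of $\mu$ of size at most $\kappa^+$ is contained in some $a_i$.
\item There is $\XX\subseteq\kappa^+\times[I]^{\le\kappa}$ such that, for all large regular $\chi$, every element of $H(\chi)$ belongs to a \emph{suitable} $K\prec H(\chi)$. This means that $|K|=\kappa$, $\kappa+1\subseteq K$, ${}^{<\kappa}K\subseteq K$ and, writing $\delta_K=K\cap\kappa^+$:
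\begin{itemize}
\item $(\delta_K,K\cap I)\in\XX$;
\item if $(\delta,Y)\in\XX$ and $\delta<\delta_K$, then $Y\cap K$ is contained in an element of $K$ of size at most $\kappa$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
First perform Laver's preparation \cite{La}, starting above $\lambda$. GCH still holds from $\kappa$ upwards. List $[\mu]^{\le\kappa^+}$ as $\langle x_i:i<\mu\rangle$, with each set occurring cofinally often, and let $a_i=\bigcup_{i'\in x_i\cap i}(a_{i'}\cup\{i'\})$. Then (2) holds, and it persists in $\kappa^{++}$-cc extensions.

Let $\QQ$ consist of the triples $(D,\alpha,\mathcal Y)$ with $D\in[I]^{\le\kappa}$, $\alpha<\kappa^+$, $\mathcal Y\subseteq\alpha\times\mathcal P(D)$ and $|\mathcal Y|\le\kappa$. Put $(D',\alpha',\mathcal Y')\le(D,\alpha,\mathcal Y)$ if each entry of the first triple contains the corresponding entry of the second, and for each $(\delta,Y')\in\mathcal Y'$ with $\delta<\alpha$ there is $(\delta,Y)\in\mathcal Y$ with $Y'\cap D\subseteq Y$.

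The union of a directed set of at most $\kappa$ conditions is a lower bound for it. Among $\kappa^{++}$ conditions we can find $(D,\alpha,\mathcal Y)$ and $(D',\alpha,\mathcal Y')$ which are isomorphic by a bijection $\pi:D'\to D$ fixing $D\cap D'$ pointwise. Their union extends both, because $Y'\cap D\subseteq\pi[Y']$ for $Y'\subseteq D'$, and symmetrically. So $\QQ$ is $\kappa^{++}$-cc, and it has size $\Theta$. Let $V$ be the extension by a generic $G_0\subseteq\QQ$, and let $\XX$ be the union of the third entries of its members. Then (1) and (2) hold.

For (3), fix a condition $r$ and a name $\dot x$. Before forcing with $\QQ$, take $K_0\prec H(\chi)$ of size $\kappa$, closed under small sequences, with $\kappa+1\subseteq K_0$ and $r,\dot x,\QQ\in K_0$. Choose a decreasing $\kappa$-sequence of conditions in $K_0$, below $r$, which meets every dense open set in $K_0$. Its union has the form $r'=(K_0\cap I,\delta,\mathcal Y)$, where $\delta=K_0\cap\kappa^+$ and $\mathcal Y\subseteq K_0$. The condition
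\[
(K_0\cap I,\ \delta+1,\ \mathcal Y\cup\{(\delta,K_0\cap I)\})
\]
extends $r'$. It forces that $K=K_0[G_0]$ is an elementary submodel containing $\dot x$, closed under small sequences and with the same ordinals as $K_0$. It also forces the two displayed requirements of suitability, the second by the definition of extending $r'$.
\end{proof}

From now on $V$ is this model. We fix a bijection $e:V_\kappa\to\kappa$. A set $J\subseteq\mu$ is \emph{closed} if $a_i\subseteq J$ for all $i\in J$. If $K$ is suitable then $\delta_K\in S$, $V_\kappa\subseteq K$, and each element of $K$ of size at most $\kappa$ is a subset of $K$.

\section{Radin forcing and Prikry forcing with collapses}\label{sing}

We recall what we need about the last step of the construction.

An \emph{ultrafilter sequence} at $\kappa$ is a sequence $u$ with $u_0=\kappa$, also written $\kappa_u$, whose other entries $u_\tau$ are $\kappa$-complete ultrafilters on $V_\kappa$. Each $u_\tau$ concentrates on ultrafilter sequences $v$ at smaller cardinals and satisfies the following, where ``most'' refers to $u_\tau$.
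\begin{itemize}
\item If $h(v)\in V_{\kappa_v}$ for most $v$, then $h$ is constant on a set in $u_\tau$.
\item If $0<h(v)<\lh(v)$ for most $v$, then for some $\sigma<\tau$ we have $u_\sigma=\{X:X\cap V_{\kappa_v}\in v_{h(v)}\text{ for most }v\}$.
\item If $0<\sigma<\tau$ and $X\in u_\sigma$, then for most $v$ the set $X\cap V_{\kappa_v}$ belongs to one of the ultrafilters of $v$.
\end{itemize}
The \emph{stem} of a condition in the Radin forcing $\RR_u$ is the finite list of ultrafilter sequences other than $u$ which appear in it. Let $\ell=\lambda$ if $\lambda>\omega$. If $\lambda=\omega$ let $\ell=2$, which gives Prikry forcing.

\begin{fact}[Radin, Mitchell; see {\cite[\S\S3, 7]{CDMMS}}]\label{radin}
Let $u$ be an ultrafilter sequence at $\kappa$ of length $\ell$, and let $\RR$ be the part of $\RR_u$ below an appropriate condition. Then $|\RR|\le2^\kappa$, and the conditions with a given stem form a directed set. The forcing $\RR$ preserves cardinals and makes $\kappa$ a strong limit of cofinality $\lambda$. The set $C$ of entries of stems of conditions in the generic filter has size $\lambda$, and $|C\setminus X|<\lambda$ for every $X\in\bigcap_{0<\tau<\ell}u_\tau$.
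\end{fact}

For Theorem~\ref{B} let $\CC(\nu,\nu')=\Col(\nu^{+m+1},{<}\nu')$. A \emph{lower part} is a sequence $s=(\nu_0,d_0,\dots,\nu_n,d_n)$ in which $\nu_0=\omega$, the cardinals $\nu_1<\dots<\nu_n<\kappa$ are inaccessible, and $d_l\in\CC(\nu_l,\nu_{l+1})$, with $\nu_{n+1}=\kappa$. We write $t\le s$ if $t$ has the same cardinals as $s$ and stronger collapsing conditions.

Let $U$ be a normal measure on $\kappa$, and let $\mathcal F$ be generic over the ultrapower by $U$ for its version of $\CC(\kappa,j_U(\kappa))$. An \emph{upper part} is a function $H$ on a set of inaccessibles in $U$ such that $H(\nu)\in\CC(\nu,\kappa)$ and $[H]_U\in\mathcal F$. Upper parts are strengthened by shrinking the domain and strengthening the values. The forcing $\RR$ consists of the pairs $(s,H)$ of a lower and an upper part. To extend $(s,H)$ one strengthens $s$ and $H$ and appends finitely many pairs $(\nu,d)$ with $\nu\in\dom H$ and $d\le H(\nu)$.

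\begin{fact}[Woodin; see \cite{Gi89} and {\cite[\S3]{CDM}}]\label{woodin}
Suppose $2^\kappa=\kappa^{+m}$. Then $\RR$ preserves all cardinals from $\kappa$ upwards, and forces that $\kappa=\aleph_\omega$ is a strong limit.
\end{fact}

Here too $|\RR|\le 2^\kappa$, and $\RR$ is the union of $\kappa$ directed sets, one for each lower part.

\section{The definition of $\PP$ and its basic properties}\label{defn}

For Theorem~\ref{A} let $\Xi=\{0\}$ and let $\BB_0$ be the trivial forcing. For Theorem~\ref{B} let $\Xi$ be the set of lower parts and let $\BB_s=\{t:t\le s\}$. Each $\BB_s$ is a subset of $V_\kappa$ and is $\kappa$-cc in every ${<}\kappa$-closed extension.

A \emph{label} for $s$ is a function from a maximal antichain of $\BB_s$ to $\kappa^+$, viewed as a name for an ordinal. It is \emph{below} $\delta$ if all its values are. We identify an ordinal with the label which takes that value at the top condition. Labels are small objects, and for Theorem~\ref{A} they are just ordinals.

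A \emph{coordinate} is a triple $z=(i,\xi,s)\in I\times\Xi$. Its \emph{stage} is $i$ and its \emph{index} is $(i,\xi)$. Two coordinates are \emph{neighbours} if they have the same $i$ and the same $s$.

We define $\PP$ by recursion on stages. For closed $J$ we write $\PP_J$ for the set of conditions which mention only stages in $J$. Suppose $\PP_{a_i}$ is defined. Consider sequences $\langle A_s:s\in\Xi\rangle$ in which $A_s$ is a nice $\BB_s$-name for an $L_\vartheta$-structure on $\kappa^+$ with $\lhd$ the usual order, $\vartheta$ being the same for all $s$. Such a sequence is coded by a subset of $\kappa^+$. List in length $\Theta$, for all $\vartheta$ together, the nice $\PP_{a_i}$-names for such codes whose antichains have size at most $\kappa^+$. This is possible since $|\PP_{a_i}|\le\Theta=\Theta^{\kappa^+}$.

For $z=(i,\xi,s)$ let $A_z$ be the entry at $s$ of the $\xi$-th sequence. Let $N_z$ be a $\PP_{a_i}*\BB_s$-name for a structure obtained from $A_z$ by Lemma~\ref{sat}. Here $\kappa^+$ and $S$ are computed in $V$. We do not yet need to know that $\kappa^+$ is preserved: the proof of Lemma~\ref{sat} uses only that it is a multiple of $\kappa$, of cofinality at least $\kappa$, whose elements have size at most $\kappa$.

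\begin{definition}\label{P}
A condition is a triple $p=(c,\sigma,\langle g_z:z\in w\rangle)$ satisfying the following clauses. We write $p\on J$ for the result of deleting everything at stages outside $J$ from $c$, from $w$ and from the sets $X$ in clause (2).
\begin{enumerate}
\item $c$ is a small partial function from $I\times\kappa$ to $\kappa$.
\item $\sigma$ is a small set of \emph{promises}. These are pairs $(\delta,X)$ with $\delta\in S$ and $X\subseteq Y$ for some $(\delta,Y)\in\XX$.
\item $w$ is a small set of coordinates. For $z=(i,\xi,s)\in w$, $g_z$ is a small partial function from $\kappa^+$ to labels for $s$, and $g_z(y)=\kappa$ for some $y<\kappa$.
\item Let $(\delta,X)\in\sigma$. Every $z\in w$ with index in $X$ \emph{obeys} $\delta$, which means:
\begin{itemize}
\item $g_z(y)$ is below $\delta$ for all $y\in\dom g_z\cap\delta$;
\item $\dom g_z\cap[\delta,\delta+\kappa)$ has a least element, the \emph{$\delta$-marker} of $z$, at which $g_z$ takes the value $\delta$.
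\end{itemize}
Distinct neighbours in $w$ with indices in $X$ have distinct $\delta$-markers.
\item If $z=(i,\xi,s)$ and $z'$ are neighbours in $w$, then $p\on a_i$ forces in $\PP_{a_i}*\BB_s$ that the diagrams of $z$ and $z'$ cohere. The \emph{diagram of $z$} is the set $\dom g_z$ with the type of $\langle g_z(y):y\in\dom g_z\rangle$ in $N_z$.
\end{enumerate}
We put $q\le p$ if $c^q\supseteq c^p$, $w^q\supseteq w^p$, $g^q_z\supseteq g^p_z$ for $z\in w^p$, and the following holds: whenever $(\delta,X)\in\sigma^p$ and $X\cap(\{i\}\times\Theta)$ is nonempty, this set is contained in some $X'$ with $(\delta,X')\in\sigma^q$.
\end{definition}

A condition $p$ is \emph{determined} if for each $z=(i,\xi,s)\in w^p$ there is a nice $\BB_s$-name $\Gamma^p_z\in V$ which $p\on a_i$ forces to be a name for the diagram of $z$. Such a name is a small object. Unions of conditions are taken componentwise.

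\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item The union of a small directed set of conditions is a condition extending all of them.
\item If $J$ is closed, $p\in\PP$, $r\in\PP_J$ and $r\le p\on J$, then $r\cup p$ is a condition. So $\PP_J$ is a complete suborder of $\PP$.
\item For every coordinate $z$ and every $a<\kappa^+$, densely many $p$ have $z\in w^p$ and $a$ in the range of $g^p_z$.
\item The determined conditions are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Argue by induction on stages. Each instance of clauses (4) and (5) concerns at most one promise, two coordinates and finitely many points, among which we include the relevant markers of the union. One member of the directed set accounts for all of these.

(2) At stages in $J$ the requirements on $r\cup p$ are those on $r$. At the other stages they follow from those on $p$.

(3) If $z\notin w^p$, start $g_z$ by sending an unused $y<\kappa$ to $\kappa$ and, for each $\delta$ which $z$ must obey, an unused point of $[\delta,\delta+\kappa)$ to $\delta$. To put $a$ into the range, use a point above all the domains and above $\delta+\kappa$ for every promise $(\delta,X)$. The new points are shared with no other coordinate, so clause (5) is unaffected.

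(4) By (1), $\PP$ adds no small sets of ground model objects. Given $p_n$, use (1) and (2) to find $p_{n+1}\le p_n$ whose restrictions decide names for all the diagrams of $p_n$. Then $\bigcup_np_n$ is determined, since formulas are finite.
\end{proof}

\section{$\PP$ preserves cardinals}\label{pres}

\begin{lemma}\label{cc}
$\PP$ is $\kappa^{++}$-cc.
\end{lemma}

\begin{proof}
Take $\kappa^{++}$ determined conditions. For each of them, the ordinals occurring in the elements of $I$ which it mentions form a set of size at most $\kappa$. Since $2^\kappa=\kappa^+$, the $\Delta$-system lemma gives two of the conditions, $p$ and $q$, and a bijection between these sets which fixes their intersection pointwise and carries $p$ to $q$. We may require corresponding coordinates to have literally the same maps $g_z$ and names $\Gamma_z$, and corresponding promises to have the same $\delta$.

We check by induction on stages that $p\cup q$ is a condition. If $(\delta,X)\in\sigma^p$ and $z\in w^q$ has its index in $X$, then $z$ is fixed by the bijection, so $z\in w^p$ and $g^p_z=g^q_z$. By symmetry this gives clause (4). If $z\in w^p$ and $z'\in w^q$ are neighbours, then their stage is fixed. So $z'$ has the same diagram as some neighbour of $z$ in $w^p$, possibly $z$ itself. This gives clause (5).
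\end{proof}

The next lemma is the heart of the construction. Its final sentence is needed only for the lower bound. Suitable models are understood to contain $\PP$ and the parameters in its definition. We call $p$ \emph{sealed at $K$} if it extends the condition which consists only of the promise $(\delta_K,K\cap I)$.

\begin{lemma}\label{amalg}
Let $K$ be suitable, let $p$ be determined and sealed at $K$, and let $D\in K$ be a set of conditions with $p\in D$. Then there is $q\in D\cap K$ which is compatible with $p$ and has $c^p\cap K\subseteq c^q$.

Moreover, let $J$ be closed, let $\psi$ be a sentence of the forcing language of $\PP_J$, and let $c_0,c_1$ be small partial functions from $(\mu\setminus J)\times\Theta\times\kappa$ to $\kappa$ which extend the part of $c^p\cup c^q$ outside $J$. Then there is $r\le p,q$ such that either $r\Vdash\psi$ and $c_1\subseteq c^r$, or $r\Vdash\neg\psi$ and $c_0\subseteq c^r$.
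\end{lemma}

\begin{proof}
\emph{Choosing $q$.} Let $\delta=\delta_K$. Call a promise $(\delta',X)$ of $p$ \emph{low} if $\delta'<\delta$. Choose $\beta\in(\kappa,\delta)$ above all the sets $\dom g^p_z\cap\delta$, and above $\delta'+\kappa$ for all low promises $(\delta',X)$. By suitability there is $Z\in K$ of size at most $\kappa$ which contains $X\cap K$ for all low promises.

Call the members of $w^p\cap K$ \emph{common}. A common $z$ obeys $\delta$, so $g^p_z\on\delta\in K$. By elementarity there is a determined $q\in D\cap K$ with the following properties, since they have parameters in $K$ and $p$ itself has them.
\begin{enumerate}
\item[(a)] $c^p\cap K\subseteq c^q$. Every common $z$ is in $w^q$, and $g^q_z\on\beta=g^p_z\on\delta$.
\item[(b)] Every $z\in w^q$ which is not common has its index outside $Z$.
\item[(c)] Every $z\in w^p$ with stage in $K$ has a neighbour $\tilde z\in w^q$ such that $\dom g^q_{\tilde z}\cap\beta=\dom g^p_z\cap\delta$, and $\Gamma^q_{\tilde z}$ and $\Gamma^p_z$ agree on this set.
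\end{enumerate}
Since $q\in K$, its domains lie in $\delta$ and its labels are below $\delta$. Its promises $(\delta',X)$ have $\delta'<\delta$ and $X\subseteq K$.

\emph{The order of work.} Let $B\subseteq K$ be the small set of stages of members of $w^q$. Start with $p$, add $c^q$, and add the promises of $q$ with the stages in $B$ deleted. The result is a condition, because the new promises concern no member of $w^p$.

We now treat the stages in $B$ one at a time, taking unions at limits. We go first through $B\cap J$ and then through $B\setminus J$, each in increasing order. Treating $i$ will change the condition only on $a_i\cup\{i\}$, and will make it extend $q$ at stage $i$. Thus the first round changes nothing outside $J$. Between the two rounds we extend on $J$ to decide $\psi$, and add $c_1$ or $c_0$ accordingly. When we come to $i$, the current condition extends $p$ and $q$ on $a_i$, and at stage $i$ it has only the maps and promises of $p$.

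\emph{Treating stage $i$.} We add the part of each promise of $q$ which lies at stage $i$. For each $s$ we define new maps at the coordinates $(i,\xi,s)\in w^p\cup w^q$, in four cases.

1. If $z$ is common, let $g_z=g^p_z\cup g^q_z$. Write $m_z$ for its $\delta$-marker, and put $Y_z=\dom g^q_z\setminus\beta$.

2. Suppose $z\in w^q$ is not common. For each $\delta'\ge\delta$ which a promise of $p$ requires $z$ to obey, extend $g^q_z$ by sending a point of $[\delta',\delta'+\kappa)$ to $\delta'$. Choose these points to be distinct from one another, for all such $z$, and unused in $p$.

3. Say that $z'\in w^p\setminus K$ \emph{follows} a common neighbour $z$ if $m_z\in\dom g^p_{z'}$. In that case $\dom g^p_{z'}$ and $\dom g^p_z$ agree up to and including $m_z$. Since distinct common neighbours have distinct markers, $z'$ follows only one $z$. We extend the maps of all followers of $z$ to $Y_z$ as follows.

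Work in an extension by $\PP_{a_i}*\BB_s$ below the current condition. By Lemma~\ref{tree}, the diagrams in $p$ of $z$ and its followers are jointly consistent. Any completion of their union agrees with the new diagram of $z$ on the common variables, which are those indexed by $\dom g^p_z$. By joint consistency there is a complete type $\Gamma$ containing both. For each follower $z'$, the saturation of $N_{z'}$ gives values on $Y_z$ which make the diagram of $z'$ a restriction of $\Gamma$. For $y\in Y_z$ we have $g_z(y)<\delta=g_z(m_z)$. So $\Gamma$ contains $x_y\lhd x_{m_z}$, and
\begin{equation}\label{below}
N_{z'}\models g_{z'}(y)\lhd g_{z'}(m_z)\qquad(y\in Y_z).
\end{equation}
Take $\BB_s$-names for the new values, and extend the current condition on $a_i$ so as to decide labels for them.

4. The remaining members of $w^p$ keep their maps.

\emph{Clause (4).} A promise of $q$ concerns only members of $w^q$, and their maps below $\delta$ are those of $q$. By (b), a low promise of $p$ concerns only members of $w^p$, and their maps below $\beta$ are those of $p$.

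Now let $(\delta',X)\in\sigma^p$ with $\delta'\ge\delta$. The markers exist and are distinct, because the old ones are unchanged and the new ones were chosen so. In cases 1, 2 and 4 the labels at points below $\delta'$ are plainly below $\delta'$. Let $z'$ follow $z$ and have its index in $X$. If $\delta'=\delta$ then $g_{z'}(m_z)=\delta'$. If $\delta'>\delta$ then $m_z<\delta'$, so $g_{z'}(m_z)$ is below $\delta'$. In either case \eqref{below} and Lemma~\ref{sat}(2) show that the new labels of $z'$ are below $\delta'$.

\emph{Clause (5).} The part below $\delta$ of each new diagram is the restriction of a diagram of $q$ to an initial part. In cases 1 and 2 this is the diagram of the same coordinate, in case 3 that of the coordinate followed, and in case 4 that of $\tilde z$ from (c). Hence the parts below $\delta$ cohere in pairs. This settles every pair of neighbours whose domains share no point $y\ge\delta$.

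If two distinct neighbours do share such a point, then both are in $w^p$, and their domains have the same least element outside $\delta$. So either both fall under case 4, or both are among some common $z$ and its followers. In the first event nothing has changed. In the second, both domains have gained exactly $Y_z$, which lies below the shared point $m_z$, and both diagrams are restrictions of $\Gamma$. So they cohere.
\end{proof}

\begin{corollary}\label{arith}
$\PP$ preserves cardinals. If $G\subseteq\PP$ is generic, then in $V[G]$ the cardinal $\kappa$ is supercompact and $2^\kappa=2^{\kappa^+}=\Theta$. Every subset of $\kappa^+$ in $V[G]$ lies in $V[G\cap\PP_{a_i}]$ for some $i<\mu$.
\end{corollary}

\begin{proof}
By Lemmas \ref{basic} and \ref{cc}, only $\kappa^+$ could be collapsed. Let $p_0$ force $\dot f:\kappa\to\kappa^+$, and take a suitable $K$ containing $p_0$ and $\dot f$. Add to $p_0$ the promise $(\delta_K,K\cap I)$, together with distinct $\delta_K$-markers for the members of $w^{p_0}$. This gives a condition $p_1$ sealed at $K$. Suppose a determined $p\le p_1$ decides $\dot f(\nu)$. By Lemma~\ref{amalg} it is compatible with a condition in $K$ which decides $\dot f(\nu)$, so the value is less than $\delta_K$. Hence $p_1$ forces $\dot f$ to be bounded.

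The components $c^p$ add $\Theta$ distinct functions from $\kappa$ to $\kappa$. There are only $\Theta^{\kappa^+}=\Theta$ nice names for subsets of $\kappa^+$, and each of them mentions at most $\kappa^+$ stages. The rest follows from Proposition~\ref{ground}.
\end{proof}

Fix a generic $G$. We write $c$ and $g_z$ for the unions of the $c^p$ and $g^p_z$ over $p\in G$, and we now regard $A_z$ and $N_z$ as interpreted by $G$. They are structures for Theorem~\ref{A} and $\BB_s$-names for Theorem~\ref{B}. The range of $g_z$ contains $\kappa^+$, and the diagrams of neighbours cohere. Every sequence $\langle A_s:s\in\Xi\rangle\in V[G]$ of the kind considered in \S\ref{defn} occurs as $\langle A_{(i,\xi,s)}:s\in\Xi\rangle$ for some $(i,\xi)$.

\section{Constructing the measures}\label{meas}

In $V[G]$ let $j:V[G]\to M$ witness that $\kappa$ is $\Theta$-supercompact, and write $M=M_0[j(G)]$, where $M_0$ is the image of $V$. The forcing $j(\PP)$ adds no $\Theta$-sequences to $M_0$. So $M_0$ contains every $\Theta$-sequence of its own elements which lies in $V[G]$. In particular it contains $j[G]$ and every element of $H(\Theta^+)^{V[G]}$, and directed subsets of $j(\PP)$ of size $\Theta$ have unions in $j(\PP)$.

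Let $q_0=\bigcup j[G]$. Its coordinates are the $j(z)$, and its map at $j(z)$ sends $j(y)$ to $j(g_z(y))$. Its promises are the $(j(\delta),j(X))$ for promises $(\delta,X)$ occurring in $G$. Its first component is defined only at triples whose last entry is below $\kappa$.

Both propositions of this section use the following scheme. Given a \emph{seed} $v^*\in H(\Theta^+)^{V[G]}$, we build in $V[G]$ a decreasing sequence $\langle q_i:i\le\mu\rangle$ in $j(\PP)$, taking unions at limits. In step $i$ we first extend on $j(a_i)$. This extension decides ``$v^*\in j(\dot X)$'' for every nice $\PP_{a_i}$-name $\dot X$ for a subset of $V_\kappa$, and makes at most $\Theta$ further decisions described below. We then enlarge the condition at stage $j(i)$, adding no promises. Until that moment stage $j(i)$ is as it was in $q_0$.

If $G^*\subseteq j(\PP)$ is generic over $V[G]$ and contains $q_\mu$, then $j\on V$ lifts to $j^*:V[G]\to M_0[G^*]$. The $\kappa$-complete ultrafilter
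\[
U=\{X\subseteq V_\kappa:v^*\in j^*(X)\}
\]
belongs to $V[G]$, because $q_\mu$ decides it.

\subsection*{The measures for Theorem~\ref{A}}

\begin{proposition}\label{measA}
In $V[G]$ there is an ultrafilter sequence $u$ at $\kappa$ of length $\ell$ with the following property. Let $0<\tau<\ell$, and let $z$ be a coordinate such that for all $\varphi$ and $\bar a$,
\begin{equation}\label{corrA}
A_z\models Q^\tau_\varphi(\bar a)\iff\{v:A_z\models\varphi(e(v),\bar a)\}\in u_\tau .
\end{equation}
Then $g_z(\kappa_v+\rho)=\iota(e(v))$ for $u_\tau$-most $v$, where $\rho=\min\dom g_z$.
\end{proposition}

\begin{proof}
Given $u\on\tau$, we run the scheme with seed $v^*=u\on\tau$ and let $u_\tau=U$. This extends the ultrafilter sequence. Indeed $M_0[G^*]$ and $V[G]$ have the same $V_{\kappa+1}$, so $v^*$ is an ultrafilter sequence in both. The three requirements of \S\ref{sing} then follow by evaluating at $v^*$, since $j^*$ fixes the elements of $V_\kappa$ and $j^*(X)\cap V_\kappa=X$ for $X\subseteq V_\kappa$.

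We describe step $i$. Let $x^*=\iota(j(e)(v^*))<j(\kappa)$. For each $z$ at stage $i$, decide whether
\[
N_z\models Q^\tau_\varphi(\bar b)\iff j(N_z)\models\varphi(x^*,j(\bar b))
\qquad\text{for all $\varphi$ and $\bar b$},
\]
where $j(N_z)$ stands for the image of the name. Call $z$ \emph{good} if the decision is positive. Our condition extends $q_0$, so it forces that $j\on\kappa^+$ is an elementary map from $N_z$ to $j(N_z)$. Put
\[
t_z=\{\varphi(x,\bar b):N_z\models Q^\tau_\varphi(\bar b)\}.
\]
If $z$ is good then $t_z$ is a complete type over $N_z$. More precisely, $N_z$ satisfies the universal closures of all formulas
\[
Q^\tau_\varphi(\bar y)\vee Q^\tau_{\neg\varphi}(\bar y),\qquad
\bigwedge_lQ^\tau_{\varphi_l}(\bar y_l)\to\exists x\bigwedge_l\varphi_l(x,\bar y_l).
\]

Divide the coordinates at stage $i$ into classes according to $\rho=\min\dom g_z<\kappa$. Consider a class with a good member $z$. Every $z'$ in it has $N_{z'}\equiv N_z$, so $t_{z'}$ is also a complete type. Its pointwise image under $j$ is realised in $j(N_{z'})$, which is $j(\kappa)$-saturated. Decide a realisation $x_{z'}$, taking $x_{z'}=x^*$ if $z'$ is good. Then extend the map at $j(z')$ by sending $\kappa+\rho$ to $x_{z'}$. Do this for every member of every class with a good member.

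We check that the result is a condition. The point $\kappa+\rho$ is new and less than $j(\kappa)$, and it is given to exactly the members of one class. The type of $x_{z'}$ over a tuple $j(g_{z'}(\bar y))$ is read off from the type of $g_{z'}(\bar y)$ in $N_{z'}$ by means of the symbols $Q^\tau_\varphi$. Hence clause (5) is preserved. For clause (4), take $y<\kappa$ with $g_z(y)=\kappa$. The formula $x\lhd g_z(y)$ is in $t_z$, so $x\lhd g_{z'}(y)$ is in $t_{z'}$ by coherence. If $j(z')$ is required to obey $j(\delta)$, then $g_{z'}(y)<\delta$, and Lemma~\ref{sat}(2) gives $x_{z'}<j(\delta)$.

Finally suppose that $z$ satisfies \eqref{corrA}. Given $\varphi$ and $\bar b$, take $W$ as in Lemma~\ref{sat}(3). By $\kappa$-completeness, most $v$ satisfy $A_z\models\varphi(e(v),\bar a)\leftrightarrow Q^\tau_\varphi(\bar a)$ for all $\bar a$ from $W$. For these $v$ we have $N_z\models\varphi(\iota(e(v)),\bar b)\leftrightarrow Q^\tau_\varphi(\bar b)$. Applying $j^*$ and evaluating at $v^*$, we see that $z$ was good. Therefore $j^*(g_z)(\kappa+\rho)=x^*$, which is the conclusion.
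\end{proof}

\subsection*{The measure for Theorem~\ref{B}}

Call $A=\langle A_s:s\in\Xi\rangle$ a \emph{system} if, whenever $t\le s$, the names $A_t$ and $A_s$ are equivalent below $t$. Write $t\Vdash_A\varphi(\bar a)$ if $\BB_t$ forces $A_t\models\varphi(\bar a)$. Given $U$ and $\mathcal F$, call a system \emph{correct} if for all $s$, $\varphi$ and $\bar a$, the statement $A_s\models Q_\varphi(\bar a)$ holds exactly when the $\BB_s$-generic filter contains some $t$ such that
\begin{equation}\label{corrB}
\text{for some upper part $H$ and $U$-most $\nu$,}\quad t\cat(\nu,H(\nu))\Vdash_A\varphi(\bar a).
\end{equation}

\begin{proposition}\label{measB}
In $V[G]$ there are $U$ and $\mathcal F$ as in \S\ref{sing}, and upper parts $H_i$ for $i<\mu$, with the following property. If $\langle A_{(i,\xi,s)}:s\in\Xi\rangle$ is a correct system and $g_{(i,\xi,s)}(y)=\iota(a)$, then $g_{(i,\xi,s\cat(\nu,H_i(\nu)))}(y)=\iota(a)$ for $U$-most $\nu$.
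\end{proposition}

\begin{proof}
Run the scheme with seed $\kappa$, so that $U$ is a normal measure. Alongside the $q_i$ we build a decreasing sequence $\langle d_i:i<\mu\rangle$ in the forcing $\CC(\kappa,j(\kappa))$ of $M_0$. As $\Theta=\kappa^{+m}$, decreasing sequences of length less than $\Theta^+$ in this forcing have lower bounds.

\emph{The filter.} In step $i$, choose $d_i$ and extend on $j(a_i)$ so as to force $d_i\in j(\dot D)(\kappa)$ for every nice $\PP_{a_i}$-name $\dot D$ for a function which assigns to each inaccessible $\nu<\kappa$ a dense open subset of $\CC(\nu,\kappa)$. There are at most $\Theta$ such names. Give the first component of the condition the value $j(e)(d_i)$ at $(j(i),0,\kappa)$.

Put $H_i(\nu)=e^{-1}(c(i,0,\nu))$ for those inaccessible $\nu$ at which this lies in $\CC(\nu,\kappa)$. Then $j^*(H_i)(\kappa)=d_i$. So the $[H_i]_U$ form a decreasing sequence, and by Corollary~\ref{arith} it meets every dense open set in the ultrapower. Let $\mathcal F$ be the filter it generates.

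\emph{The new coordinates.} We continue step $i$. For $z=(i,\xi,s)$ let $z^*=(j(i),j(\xi),s\cat(\kappa,d_i))$. This is a coordinate of $j(\PP)$ which is not yet in use. Write $A^*_z$ and $N^*_z$ for the names which $j(\PP)$ attaches to $z^*$. The forcing attached to $z^*$ is the product of $\BB_s$ with the part of $\CC(\kappa,j(\kappa))$ below $d_i$. For each $\xi$, decide whether for all $s\in\Xi$ this product forces
\begin{equation}\label{goodB}
A_z\models Q_\varphi(\bar a)\iff A^*_z\models\varphi(j(\bar a))
\qquad\text{for all $\varphi$ and $\bar a$}.
\end{equation}
Call $\xi$ \emph{good} if the decision is positive.

Let $\xi$ be good, and work in an extension by $j(\PP_{a_i})$ and this product. The maximal antichains of $\BB_s$ lie in $V_\kappa$, so the $\BB_s$-generic filter is generic over $V[G]$, and $\iota:A_z\to N_z$ is elementary. By \eqref{goodB}, $A_z$ satisfies the soundness axioms for the symbols $Q_\varphi$. It also satisfies the universal closures of $Q_\varphi(\bar x)\vee Q_{\neg\varphi}(\bar x)$ and of $Q_{x\lhd y}(x,y)\leftrightarrow x\lhd y$. Hence so does $N_z$, and
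\[
\{\varphi(x_{b_1},\dots,x_{b_n}):N_z\models Q_\varphi(b_1,\dots,b_n)\}
\]
is a complete type in the variables $x_b$, $b<\kappa^+$. By \eqref{goodB}, its restriction to the variables $x_{\iota(a)}$ is realised in $N^*_z$ by the elements $j(\iota(a))$. Since $N^*_z$ is $j(\kappa)$-saturated, there is $h:\kappa^+\to j(\kappa^+)$ with $h(\iota(a))=j(\iota(a))$ for all $a$ and
\begin{equation}\label{h}
N^*_z\models\varphi(h(\bar b))\iff N_z\models Q_\varphi(\bar b).
\end{equation}
In particular $h$ preserves $\lhd$.

For $y\in\dom g_z$, extend on $j(a_i)$ to decide a label for $h(g_z(y))$. When $g_z(y)$ is the ordinal $\iota(a)$, use the ordinal $j(\iota(a))$. Now add $z^*$ to the condition, with the map which sends $j(y)$ to this label. Do this for all good $\xi$ and all $s$.

The coordinate $z^*$ has the same index and the same domain as $j(z)$. The map $h$ preserves $\lhd$ and agrees with $j$ at $\kappa$ and on $S$. By Lemma~\ref{sat}(2), clauses (3) and (4) therefore pass from the $j(z)$ to the $z^*$. Clause (5) follows from \eqref{h} and the coherence of the diagrams of neighbours in $V[G]$. So we have a condition, and step $i$ is complete.

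\emph{Correct systems are good.} Suppose $A=\langle A_{(i,\xi,s)}:s\in\Xi\rangle$ is correct, and fix $s$, $\varphi$ and $\bar a$. Let $D(\nu)$ be the set of $d\in\CC(\nu,\kappa)$ such that, for densely many $t\in\BB_s\cap V_\nu$, the lower part $t\cat(\nu,d)$ decides $\varphi(\bar a)$ in the sense of $\Vdash_A$. This set is dense and open, because $\CC(\nu,\kappa)$ is closed under decreasing $\nu$-sequences. The function $D$ lies in $V[G\cap\PP_{a_i}]$, so $d_i\in j^*(D)(\kappa)$. Thus for densely many $t\in\BB_s$ the lower part $t\cat(\kappa,d_i)$ decides $\varphi(j(\bar a))$.

If the decision is positive, then $H_i$ witnesses \eqref{corrB} for $t$. If it is negative, then \eqref{corrB} fails for everything compatible with $t$, since $j^*(H)(\kappa)$ is compatible with $d_i$ for every upper part $H$. This proves \eqref{goodB}, so $\xi$ was good. If $g_z(y)=\iota(a)$, it follows that the map added by $G^*$ at $z^*$ sends $j(y)$ to $j(\iota(a))$. This is the conclusion.
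\end{proof}

\section{Proof that there are small universal families}\label{upper}

Let $\RR\in V[G]$ be the forcing of Fact~\ref{radin} or Fact~\ref{woodin}, defined from the objects of Proposition~\ref{measA} or Proposition~\ref{measB}. Let $G'\subseteq\RR$ be generic over $V[G]$.

\begin{proposition}\label{up}
In $V[G][G']$, for each language $L$ of size less than $\kappa$ there is a family of at most $\mu$ $L$-structures of size $\kappa^+$ such that every $L$-structure of size $\kappa^+$ embeds elementarily into one of them.
\end{proposition}

By renaming symbols, expanding and taking reducts, we may assume that $L\in V$ and that $L$ has size $\vartheta\in[\lambda,\kappa)$ there. All formulas are listed with at least one variable. In both proofs we define at most $\mu$ sets of $L$-formulas. For each of them which is realised in a structure of size $\kappa^+$, we put one such structure into the family.

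\begin{proof}[Proof in the case of Theorem~\ref{A}]
Fix distinct spare symbols $F^n_\varphi(v_1,\dots,v_n,\bar x)$ of $L_\vartheta$, for $n<\omega$ and $L$-formulas $\varphi(\bar x)$. For $i<\mu$ and $\rho<\kappa$, consider the coordinates $z$ at stage $i$ with $\min\dom g_z=\rho$. If there are any and their language is $L_\vartheta$, use Lemma~\ref{tree} to choose a structure $M_{i,\rho}$ of size $\kappa^+$ with elements $b_y$, $y<\kappa^+$, which realise all their diagrams.

Let $C$ be as in Fact~\ref{radin}. Consider the functions $\pi:C\to M_{i,\rho}$ such that $\pi(v)=b_{\kappa_v+\rho}$ for all but fewer than $\lambda$ many $v$. There are at most $(\kappa^+)^{<\lambda}=\kappa^+$ of them, since $\kappa$ is a strong limit of cofinality $\lambda$. Take variables $x_b$ for $b\in M_{i,\rho}$. Let $\Phi(i,\rho,\pi)$ consist of the formulas $\varphi(x_{\bar b})$ for which there is $r\in G'$ such that
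\[
M_{i,\rho}\models F^n_\varphi(\pi(v_1),\dots,\pi(v_n),\bar b)
\]
whenever $(v_1,\dots,v_n)$ is the stem of a condition in $G'$ below $r$. This defines at most $\mu$ sets of formulas.

Let $\dot E$ be an $\RR$-name for an $L$-structure $E$ on $\kappa^+$. In $V[G]$ define an $L_\vartheta$-structure $A$ on $\kappa^+$ as follows. The symbol $\lhd$ denotes the usual order. The statement $F^n_\varphi(e(v_1),\dots,e(v_n),\bar a)$ holds if and only if some condition with stem $(v_1,\dots,v_n)$ forces $\dot E\models\varphi(\bar a)$. The symbols $Q^\tau_\varphi$ for $0<\tau<\ell$ are interpreted recursively by \eqref{corrA}, and all other relations are empty. Conditions with the same stem form a directed set, so for each $n$ the soundness axioms for the $F^n_\varphi$ hold in $A$.

We have $A=A_z$ for some $z$. Let $i$ be its stage and let $\rho=\min\dom g_z$. Setting $f(a)=b_y$ whenever $g_z(y)=\iota(a)$ defines an elementary map $f:A\to M_{i,\rho}$. By Proposition~\ref{measA} and Fact~\ref{radin}, $\pi=(f\circ e)\on C$ is one of the functions considered above.

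The set $\Phi(i,\rho,\pi)$ is consistent. Indeed one stem serves for any finitely many of its members, and $M_{i,\rho}$ satisfies the soundness axioms. If $E\models\varphi(\bar a)$, then this is forced by some $r\in G'$ and by all its extensions, so $\varphi(x_{f(\bar a)})\in\Phi(i,\rho,\pi)$. Hence $\Phi(i,\rho,\pi)$ contributes a structure to our family, and sending $a$ to the value of $x_{f(a)}$ embeds $E$ elementarily into it.
\end{proof}

\begin{proof}[Proof in the case of Theorem~\ref{B}]
Fix distinct spare symbols $F_\varphi(\bar x)$ of $L_\vartheta$ for the $L$-formulas $\varphi(\bar x)$. Say that a lower part \emph{occurs} if it is the lower part of a condition in $G'$. Given $i<\mu$ and a lower part $t$ which occurs, put $s_0=t$ and $s_{n+1}=s_n\cat(\nu,H_i(\nu))$, where $\nu$ is the next point of the Prikry sequence. We consider only pairs $(i,t)$ for which every $s_n$ is a well-defined lower part.

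For $y_0<\kappa^+$ let $\Phi(i,t,y_0)$ consist of the formulas $\varphi(x_{\bar y})$ with the following property. For all large $n$ there are a coordinate $z=(i,\xi,s_n)$ and a lower part $b\le s_n$ which occurs, such that $\dom g_z$ contains $y_0$ and $\bar y$, and $b$ forces in $\BB_{s_n}$ that $N_z\models F_\varphi(g_z(\bar y))$. Again we have at most $\mu$ sets of formulas.

Let $\dot E$ be an $\RR$-name for an $L$-structure $E$ on $\kappa^+$. Define $A=\langle A_s:s\in\Xi\rangle$ in $V[G]$ as follows. The statement $F_\varphi(\bar a)$ holds in $A_s$ if and only if the $\BB_s$-generic filter contains the lower part of a condition forcing $\dot E\models\varphi(\bar a)$. The $Q_\varphi$ are interpreted recursively by \eqref{corrB}, $\lhd$ is the usual order, and all other relations are empty. Each atomic statement is defined by a downward closed set of lower parts which does not depend on $s$. So $A$ is a system, and it is correct. Each $A_s$ is forced to satisfy the soundness axioms for the $F_\varphi$.

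Choose $(i,\xi_0)$ with $A_s=A_{(i,\xi_0,s)}$ for all $s$, and write $g_s$ for $g_{(i,\xi_0,s)}$. By density there is $(t,H)\in G'$ with $H$ stronger than $H_i$. The pair $(i,t)$ then determines lower parts $s_n$ as above.

We claim that for each $a<\kappa^+$ there is $y(a)$ with $g_{s_n}(y(a))=\iota(a)$ for all large $n$. Let $(t',H')\le(t,H)$ have $n$ more Prikry points than $(t,H)$. It decides $s_n$. Pick $y$ with $g_{s_n}(y)=\iota(a)$. By Proposition~\ref{measB} and normality, we can shrink $\dom H'$ so that for each $\nu$ in it and each lower part $s\in V_\nu$,
\[
g_s(y)=\iota(a)\quad\text{implies}\quad g_{s\cat(\nu,H_i(\nu))}(y)=\iota(a).
\]
The resulting condition forces that $y$ works from $n$ onwards. The claim follows by density.

Let $\Phi=\Phi(i,t,y(0))$. If $E\models\varphi(\bar a)$, then for all large $n$ this is forced by a condition in $G'$ with lower part $b\le s_n$. Using $\xi_0$ as the witness, we get $\varphi(x_{y(\bar a)})\in\Phi$.

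It remains to see that $\Phi$ is consistent. Take finitely many members $\varphi_l(x_{\bar y_l})$. Choose $n$ so large that they have witnesses $z_l$ and $b_l$ at $n$, and that $y(0)\in\dom g_{s_n}$. The $b_l$ all occur, so they have a common extension in $\BB_{s_n}$. Force below it over $V[G]$. The diagrams of the $z_l$ and of $(i,\xi_0,s_n)$ cohere and share the point $y(0)$. By Lemma~\ref{tree} they are realised together in one structure. This structure is elementarily equivalent to $A_{s_n}$, so it satisfies the soundness axioms, and $\bigwedge_lF_{\varphi_l}(x_{\bar y_l})$ is realised in it. Hence $\bigwedge_l\varphi_l(x_{\bar y_l})$ is satisfiable. As before, $E$ embeds elementarily into the structure chosen for $\Phi$.
\end{proof}

\section{Proof that there are no smaller ones}\label{lower}

For $i<\mu$ and $\alpha<\kappa^+$ call the function $\nu\mapsto c(i,\alpha,\nu)$ the \emph{row} $(i,\alpha)$. By genericity the rows are distinct elements of ${}^\kappa\kappa$. Comparing the rows at stage $i$ lexicographically gives a linear order $<_i$ on $\kappa^+$.

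\begin{lemma}\label{generic}
Let $J\in V$ be closed, let $i\notin J$, and let $R\in V[G\cap\PP_J]$ be a binary relation on $(\kappa^+)^n$. In $V[G]$ there is no function $h$ from an unbounded subset of $\kappa^+$ to $(\kappa^+)^n$ such that, for distinct $\alpha',\alpha\in\dom h$,
\[
\alpha'<_i\alpha\iff R(h(\alpha'),h(\alpha)).
\]
\end{lemma}

\begin{proof}
Suppose $p_0$ forces that $\dot h$ is such a function, and take a suitable $K$ containing $p_0$, $\dot h$ and $i$. As in Corollary~\ref{arith}, there is a determined $p\le p_0$ which is sealed at $K$ and forces $\dot h(\alpha)=\bar b$ for some $\alpha\ge\delta_K$ and some $\bar b$. Let $x\in V_\kappa$ be the part of row $(i,\alpha)$ specified by $c^p$.

Let $D$ be the set of conditions $q$ which, for some $\alpha'$ and $\bar b'$, force $\dot h(\alpha')=\bar b'$ and specify exactly $x$ in row $(i,\alpha')$. Then $p\in D\in K$. Take $q\in D\cap K$ from Lemma~\ref{amalg}, with witnesses $\alpha',\bar b'\in K$. Since $c^p\cap K\subseteq c^q\subseteq K$, the function $c^p\cup c^q$ specifies exactly $x$ in each of the rows $(i,\alpha)$ and $(i,\alpha')$. So its part outside $J$ has an extension $c_1$ ensuring $\alpha<_i\alpha'$, and an extension $c_0$ ensuring $\alpha'<_i\alpha$. Apply the last part of Lemma~\ref{amalg} with $\psi$ the sentence $\dot R(\bar b',\bar b)$. We obtain $r\le p,q$ forcing that the equivalence fails for $\alpha'$ and $\alpha$, a contradiction.
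\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The model is $V[G][G']$. By Proposition~\ref{ground}, Corollary~\ref{arith} and Facts \ref{radin} and \ref{woodin}, cardinals from $\kappa$ upwards are preserved and $\kappa$ is a strong limit of cofinality $\lambda$. In Theorem~\ref{B} it is $\aleph_\omega$. Since $\RR$ is $\kappa^+$-cc and has size at most $\Theta$, we still have $2^\kappa=2^{\kappa^+}=\Theta$. This is (1). For (2), take those members of the family in Proposition~\ref{up} which are models of $T$. The same argument gives the upper bounds for graphs and linear orders.

For the lower bounds in (3) we use a formula $\varphi(\bar x,\bar y)$ with the following property. For every linear order $<^*$ on $\kappa^+$, the class in question has a member of size $\kappa^+$ with tuples $\bar a_\alpha$ such that $\varphi(\bar a_{\alpha'},\bar a_\alpha)$ holds exactly when $\alpha'<^*\alpha$. For an unstable theory such a formula exists by the order property and compactness \cite[Chapter II]{Sh90}. For linear orders take $x<y$. For graphs use pairs, and let $\varphi(x_1x_2,y_1y_2)$ say that $x_1$ is adjacent to $y_2$. In each case the relevant embeddings preserve $\varphi$ and $\neg\varphi$.

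Work in $V[G]$. Suppose that $r\in\RR$ decides $\varphi$ and forces that $\langle\dot M_\gamma:\gamma<\mu'\rangle$ is a universal family of structures on $\kappa^+$, where $\mu'<\mu$. Write the part of $\RR$ below $r$ as a union of directed sets $\RR_\zeta$, $\zeta<\kappa$. Let $R_{\gamma,\zeta}(\bar b',\bar b)$ hold if some member of $\RR_\zeta$ forces $\dot M_\gamma\models\varphi(\bar b',\bar b)$. Each of these relations lies in $V[G\cap\PP_J]$ for some closed $J\in V$ of size at most $\kappa^+$. Since $\mu'\cdot\kappa^+<\mu$, we can pick $i<\mu$ outside all these sets $J$.

The condition $r$ forces that a structure with tuples $\bar a_\alpha$ ordered by $<_i$ embeds into some $\dot M_\gamma$. Fix names for this $\gamma$ and for the embedding. For each $\alpha<\kappa^+$ choose $r_\alpha\le r$ which decides $\gamma$ and the image $h(\alpha)$ of $\bar a_\alpha$. On an unbounded set of $\alpha$ the value $\gamma$ is constant and the $r_\alpha$ belong to a single $\RR_\zeta$. As $\RR_\zeta$ is directed, for distinct $\alpha',\alpha$ in this set we have
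\[
\alpha'<_i\alpha\iff R_{\gamma,\zeta}(h(\alpha'),h(\alpha)).
\]
This contradicts Lemma~\ref{generic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D.~Asper\'o and M.~A.~Mota, \emph{Forcing consequences of PFA together with the continuum large}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Ba} J.~E.~Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{CK} C.~C.~Chang and H.~J.~Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{CDMMS} J.~Cummings, M.~D\v zamonja, M.~Magidor, C.~Morgan and S.~Shelah, \emph{A framework for forcing constructions at successors of singular cardinals}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1403.6795.

\bibitem{CDM} J.~Cummings, M.~D\v zamonja and C.~Morgan, \emph{Small universal families of graphs on $\aleph_{\omega+1}$}, J. Symb. Log. 81 (2016); arXiv:1408.4188.

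\bibitem{Da} J.~Davis, \emph{Universal graphs at $\aleph_{\omega_1+1}$}, Ann. Pure Appl. Logic 168 (2017); arXiv:1605.00605.

\bibitem{DS03} M.~D\v zamonja and S.~Shelah, \emph{Universal graphs at the successor of a singular cardinal}, J. Symbolic Logic 68 (2003), 366--388.

\bibitem{DS04} M.~D\v zamonja and S.~Shelah, \emph{On the existence of universal models}, Arch. Math. Logic 43 (2004); arXiv:math/9805149.

\bibitem{FT} S.~D.~Friedman and K.~Thompson, \emph{Negative universality results for graphs}, Fund. Math. 210 (2010).

\bibitem{Gi89} M.~Gitik, \emph{The negation of the singular cardinal hypothesis from $o(\kappa)=\kappa^{++}$}, Ann. Pure Appl. Logic 43 (1989).

\bibitem{Gi91} M.~Gitik, \emph{The strength of the failure of the singular cardinal hypothesis}, Ann. Pure Appl. Logic 51 (1991).

\bibitem{KS} M.~Kojman and S.~Shelah, \emph{Nonexistence of universal orders in many cardinals}, J. Symbolic Logic 57 (1992); arXiv:math/9209201.

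\bibitem{Ko} P.~Koszmider, \emph{Semimorasses and nonreflection at singular cardinals}, Ann. Pure Appl. Logic 72 (1995).

\bibitem{La} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem{PS} M.~Po\'or and S.~Shelah, \emph{Universal graphs between a strong limit singular and its power}, arXiv:2201.00741.

\bibitem{Sh90} S.~Shelah, \emph{Classification Theory}, 2nd ed., North-Holland, 1990.

\bibitem{Sh457} S.~Shelah, \emph{The universality spectrum: consistency for more classes}, arXiv:math/9412229.

\bibitem{Sh592} S.~Shelah, \emph{Covering of the null ideal may have countable cofinality}, Fund. Math. 166 (2000).

\bibitem{To} S.~Todor\v cevi\'c, \emph{A note on the proper forcing axiom}, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984.

\end{thebibliography}

\end{document}
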